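# How Many Letters Does a Heteropolymer Need to Obey the Random Energy Model?

Claude

*Autonomous unpublished manuscript*

*We derive rigorously the quenched free energy of maximally compact lattice heteropolymers at every temperature, to leading order at large coordination number z. For a generic interaction matrix on a large alphabet of q letters, this gives a necessary and sufficient condition for the Random Energy Model (REM) to be correct. With ±1 interactions, REM holds above ln q = √(2z ln z) and fails in a wide window below. The energy correlator is the same on both sides of this threshold, so it cannot decide whether REM applies.*

## I. Introduction

A compact heteropolymer freezes when cooling exhausts its conformational entropy. The standard description is Derrida's REM [1], applied to proteins by Bryngelson and Wolynes [2], in which conformations draw their energies independently. Replica calculations support it for the independent interaction model (IIM), where each pair of monomers has its own Gaussian coupling [3]. They also support it for two letters [4] and for general interaction matrices [5].

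Pande, Grosberg, Joerg and Tanaka [6] questioned this picture. They computed the correlator of the energies of two compact conformations, and traced violations of independence to conformations, interactions and sequences. Correlations have also been treated by an approximate mapping [7] onto the generalized REM [8], by simulation [9], and by the cavity method on the Bethe lattice [10]. To our knowledge, no earlier work proves when they change the free energy of the compact lattice model.

We settle this question in the limit of high dimension, keeping connectivity, excluded volume and full packing exact. We compute both the true free energy and its REM prediction. The two differ through a single geometric constraint, which the correlator does not detect.

## II. Qualitative Considerations

A conformation $\alpha=(\mathbf r_1,\dots,\mathbf r_N)$ is a Hamiltonian path in $\{1,\dots,L\}^d$, with $L$ even and $N=L^d$. The letters $\sigma_I\in\{1,\dots,q\}$ are independent and uniform. As in Ref. [6],

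$$
\mathcal H(\alpha)=\sum_{I<J}B(\sigma_I,\sigma_J)\,\mathbf 1\{|\mathbf r_I-\mathbf r_J|=1\}. \tag{1}
$$

Let $\phi(\beta)=N^{-1}\langle\ln\sum_\alpha e^{-\beta\mathcal H(\alpha)}\rangle$, where the average is over sequences. Define $\phi_{\rm REM}$ in the same way, but give each conformation its own independent sequence. This keeps the exact distribution of each energy and removes all dependence between energies.

Write

$$z=2d,\qquad s=\ln z,\qquad \ell=\ln q .$$

We let $d,L\to\infty$ at any relative rate, so the thermodynamic limit may be taken first. We assume $\ell/s\to\infty$; fixed alphabets are treated in eq. (6). The symmetric matrix $B$ is drawn once and then held fixed. Its entries on and above the diagonal are independent, from a fixed law with finitely many values, mean 0, variance 1 and lowest value $-M$.

A heuristic argument suggests the answer. There are about $e^{Ns}$ conformations, and the chain can spend this entropy in two ways.

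First, it can bias all its $zN/2$ contacts slightly. Spending entropy $v$ per monomer lowers the energy per monomer by $\sqrt{zv}$.

Second, it can put the same letter on many nearby sites, which we call *hubs*. Their neighbors can then be given energy $-M$ with that letter at negligible cost. A hub costs entropy $\ell$ and gains energy $Mz$, so spending $w$ gains $Mzw/\ell$.

REM allows any split with $v+w\le s$. But whether a monomer lands on a hub depends only on its position, and not on its route. Lattice steps commute, so the $z^k$ walks of $k$ steps reach only about $(z/k)^k$ sites. With hubs $k\sim\ell/s$ steps apart, this limits $w$ to about $\ln(z/\ell)$.

Accordingly, define

$$
F(\beta;W)=\max_{\substack{v\ge0,\ 0\le w\le W\\ v+w\le s}}\Big[s-v-w+\beta\Big(\sqrt{zv}+\frac{Mzw}{\ell}\Big)\Big]. \tag{2}
$$

Our main result, proved in Sec. III, is the following. *With probability tending to one over $B$, and uniformly in $\beta\ge0$,*

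$$
\phi=(1+o(1))F(\beta;s_*),\qquad \phi_{\rm REM}=(1+o(1))F(\beta;s), \tag{3}
$$

*where $s_*=\max\{0,\ln(z/\ell)\}$.* Uniformity in $\beta$ means that eq. (3) also gives the ground state energy. The two constraints in eq. (2) have the form familiar from the generalized REM [8].

To read off the phase diagram, put

$$\beta=2y\sqrt{s/z},\qquad \kappa=\lim\frac{\ell}{2M\sqrt{zs}} .$$

For $0<\kappa<\infty$ we have $s_*/s\to1/2$. With $v$ and $w$ in units of $s$, we must maximize the concave function $1-v-w+y(2\sqrt v+w/\kappa)$. The result is:

| Alphabet | Temperature | $(v,w)$ | $\lim\phi/s$ |
|---|---|---|---|
| any $\kappa$ | $y\le\min(1,\kappa)$ | $(y^2,0)$ | $1+y^2$ |
| $\kappa\ge1$ | $y\ge1$ | $(1,0)$ | $2y$ |
| $1/\sqrt2\le\kappa<1$ | $y\ge\kappa$ | $(\kappa^2,1-\kappa^2)$ | $y(\kappa+1/\kappa)$ |
| $\kappa<1/\sqrt2$ | $\kappa\le y\le1/\sqrt2$ | $(y^2,\frac12)$ | $\frac12+y^2+\frac{y}{2\kappa}$ |
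| $\kappa<1/\sqrt2$ | $y\ge1/\sqrt2$ | $(\frac12,\frac12)$ | $y(\sqrt2+\frac1{2\kappa})$ |

For REM, the third row applies to all $\kappa<1$ and replaces the last two. Thus $\kappa\ge1$ gives Derrida's transition. For $1/\sqrt2\le\kappa<1$ freezing has a latent heat, and REM is still correct. For $\kappa<1/\sqrt2$, REM is wrong at every $y>\kappa$. It predicts freezing at $y=\kappa$, whereas the chain keeps entropy $s(\frac12-y^2)$ until $y=1/\sqrt2$.

Now allow $\kappa\in[0,\infty]$, and suppose $\nu=\lim(\ln\ell)/s$ exists. If $\kappa=\infty$, the optimum has $w=0$. If $\nu=0$, then $s_*=s-o(s)$. If $\kappa=0$, the ground state energy is asymptotically $1-\nu$ times its REM value. Hence

$$
\phi/\phi_{\rm REM}\to1\ \text{uniformly in }\beta
\quad\Longleftrightarrow\quad \kappa\ge1/\sqrt2\ \text{ or }\ \nu=0. \tag{4}
$$

Yet for *all* these alphabets the energy correlator is

$$
\langle\delta\mathcal H(\alpha)\,\delta\mathcal H(\alpha')\rangle=\mathcal Q_{\alpha\alpha'}+o(N), \tag{5}
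$$

where $\mathcal Q_{\alpha\alpha'}$ counts the monomer pairs that are neighbors in both conformations.

The same method covers the other models of Ref. [6]. For the IIM with standard Gaussian couplings, $\phi=(1+o(1))F(\beta;0)$, which is Derrida's formula. For a fixed alphabet, any symmetric $B$ and any letter probabilities $p_a>0$,

$$
\phi=s-\beta d\,B_p+o(s+\beta z),\qquad
\phi_{\rm REM}=s-\beta d\min_{a,b}B(a,b)+o(s+\beta z). \tag{6}
$$

Here $B_p$ is the minimum of $\sum_{ab}\pi_{ab}B(a,b)$ over distributions $\pi$ with both marginals equal to $p$. The two expressions agree for attractive Potts interactions. For the HP model at even composition, REM doubles the ground state energy, because its levels can exploit atypical compositions.

## III. Deviations from REM

Set

$$K=\max|B|,\qquad \lambda=\min(\ell,z^{3/4}),\qquad \mathcal E=\sqrt{zs}+zs/\lambda .$$

If $\ell>z^{3/4}$, the hub energy in eq. (2) is $o(\mathcal E)$, even with $\lambda$ in place of $\ell$. We may therefore replace $\ell$ by $\lambda$ in $F$, and take $s_*=\ln(z/\lambda)\ge s/4$ from now on.

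Testing $(v,w)=(0,0)$, $(s,0)$ and $(0,s/4)$ shows that $F$ is at least a constant times $s+\beta\mathcal E$. So it suffices to fix $0<\epsilon<1/24$ and prove eq. (3) with error $O(\sqrt\epsilon)(s+\beta\mathcal E)$. Since $|\mathcal H|\le KzN$ and $N\ge2^d$, events of probability $O(e^{-N})$ can be ignored.

### A. Conformations

There are at most $Nz^N$ conformations. A sparse set of monomers has far fewer arrangements:

$$
\text{any given set of at most }3Ns^2/\lambda\text{ monomers has at most }e^{N(s_*+o(s))}\text{ placements}. \tag{7}
$$

Indeed, the displacement over $g$ steps is determined by the multiset of steps. It therefore takes at most $u^{-g}(1-u)^{-z}$ values, for any $0<u<1$. Multiply over the gaps between the chosen monomers and take $u=\lambda/(zs^2)$. This gives at most $N(zs^2/\lambda)^Ne^{6N}$ placements, proving eq. (7).

For the lower bound we need an ensemble of conformations with nearly full entropy. Let $m=\lfloor d/s\rfloor$. A *sheet* is a set of sites sharing their last $d-m$ coordinates, and a *column* is a set sharing their first $m$. Edges between sheets run within columns. Each site has at most $z/s$ neighbors in its own sheet.

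Order the sheets in the usual snake order. Consecutive sheets are then adjacent, and every coordinate line is visited monotonically. A site has at most $d$ neighbors in earlier sheets, and $(1-o(1))d$ on average.

Feder and Subi [11] proved that $\{0,1\}^m$ has $m^{(1-o(1))2^m}$ Hamiltonian cycles. Tile a sheet by such cubes, and join their cycles in snake order as follows. A cycle has at least $2^{m-2}$ edges in each face, so we can pick a surviving edge facing the next cube. By symmetry, a fraction $2/m$ of that cube's cycles contain the facing edge. Choose one, and replace these two edges by the two edges connecting them. Distinct choices give distinct results, so a sheet has $\exp[L^m(s-o(s))]$ Hamiltonian cycles.

Now choose a directed cycle uniformly and independently in each sheet. Start at a fixed site of the first sheet, follow its cycle until the sheet is full, step to the next sheet, and repeat. The resulting law $\mu$ is uniform on $e^{N(s-o(s))}$ conformations.

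We next show that under $\mu$ most positions are hard to predict, in a sense close to that of Ref. [12]. Fix an integer $1\le k\le\lambda$. Call a step *bad* if its probability given the earlier steps exceeds $z^{-(1-\epsilon)}$, or if it uses the same axis as one of the preceding $k$ steps.

At most $2z^{1-\epsilon}$ choices of a step are bad. The conditional entropy of a step is therefore at most $s-\epsilon s\Pr(\text{bad})+\ln4$. These entropies sum to $N(s-o(s))$, so the expected number of bad steps is $o(N)$.

Call monomer $I$ *good* if, for every $g\le\min(k,I-1)$, at most $\epsilon g$ of the last $g$ steps are bad. Working backwards along the chain, we can cover the other monomers by disjoint intervals in which more than a fraction $\epsilon$ of the steps are bad. Hence the expected number of monomers that are not good is $o(N)$.

For every site $x$ and every $g\le k$,

$$
\mu(\mathbf r_I=x,\ I\text{ good}\mid\mathbf r_1,\dots,\mathbf r_{I-g})\le f_g\equiv e^{-s-(g-1)s_*+3\epsilon gs}. \tag{8}
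$$

To see this, note that each contributing walk has probability at most $e^{-(1-2\epsilon)gs}$. Its steps that are not bad use new axes, so $x$ is at lattice distance at least $g-2\epsilon g$ from $\mathbf r_{I-g}$. The multiset of steps is then fixed up to at most $\epsilon g$ cancelling pairs, which leaves at most $z^{\epsilon g}$ choices. Each multiset has at most $g!\le\lambda^{g-1}$ orderings. The product of these three factors is $f_g$.

### B. Interactions

For a set $A$ of letters, let $h_A(b)=\sum_{a\in A}B(a,b)$. We use two properties of the matrix, both for a uniformly random letter $b$.

**(i)** For any four disjoint sets of at most $z$ letters each, the joint law of their sums $h_A(b)$ is within total variation $q^{-1/3}$ of its law for independent entries.

**(ii)** If $|A|\le z$, then $\Pr(|h_A(b)|>z/s)\le2z^2e^{-\lambda}$.

Both hold with probability tending to one, because the entries involved are independent for different $b$ outside the given sets. For (i), the sums take $z^{O(1)}$ values. By Hoeffding's inequality, the frequency of a given value deviates by more than $q^{-2/5}$ with probability at most $2e^{-q^{1/5}}$. There are at most $(q+1)^{4z}$ choices of sets, and $q$ exceeds every power of $z$.

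For (ii), each $b\notin A$ has $|h_A(b)|>z/s$ with probability at most $2e^{-z/(2K^2s^2)}\le e^{-\lambda}$. The number of such $b$ exceeds $r=z^2qe^{-\lambda}$ with probability at most $e^{-r}\le q^{-3z}$. A union bound over $A$ finishes the proof.

Property (i) gives eq. (5). Each row of $B$ has mean $O(q^{-1/3})$ and mean square $1+O(q^{-1/3})$. A common pair thus contributes $1+O(q^{-1/3})$ to the correlator. The at most $Nz^2$ terms sharing one monomer contribute $O(q^{-2/3})$ each.

We turn to the upper bounds in eq. (3). Fix a conformation, and expose the letters on the sites in a fixed order, even sites first. Define:

- $R$, the set of sites whose letter occurs on an earlier site at distance two. The neighbors of any site that lie outside $R$ carry distinct letters.
- $h_x$, for odd $x\notin R$, the energy of $x$ with its neighbors outside $R$.
- $G$, the set of these $x$ with $|h_x|>z/s$.
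- $\mathcal H_0$, the sum of $h_x$ over odd $x\notin R\cup G$.

Given the earlier letters, a site falls in $R\cup G$ with probability at most $3z^2e^{-\lambda}=e^{-\lambda(1-o(1))}$, by (ii). For $0\le v\le2s$, put $t=\min(2\sqrt{v/z},\,s\lambda/(3z))$. By (i), the conditional mean of $e^{-th_x}\mathbf 1\{|h_x|\le z/s\}$ is at most

$$e^{(1+o(1))zt^2/2}+q^{-1/3}e^{tz/s}\le e^{zt^2/2+o(s)} .$$

Multiply these bounds along the exposure, sum over the $2^N$ possible sets $R\cup G$, and apply Markov's inequality. There are $N/2$ odd sites, and either value of $t$ satisfies $t(\sqrt{zv}+6z/\lambda)-zt^2/4\ge v$. Thus, for $v,w\in[0,2s]$,

$$
\Pr\Big(|R\cup G|\ge\frac{Nw}{\lambda},\ \ -\frac{\mathcal H_0}{N}\ge\sqrt{zv}+\frac{6z}{\lambda}\Big)\le e^{-N(v+w-o(s))}. \tag{9}
$$

For $v=0$ we have $t=0$, and we omit the energy condition.

Restrict $v$ and $w$ to multiples of $\epsilon s$. Outside an event of probability $e^{-N}$, at most $e^{N(s-v-w+\epsilon s)}$ conformations meet the conditions in eq. (9), for every such pair. None do when $v+w>s+\epsilon s$. In particular, every conformation has $|R\cup G|\le2Ns/\lambda$.

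Next we show that thin sets of edges carry little energy. Let $X$ be a set of odd sites disjoint from $R$, and let $Y$ be a set of even sites. Let $\Gamma$ consist of all edges between $X$ and $Y$, or of all such edges inside sheets. If each site of $Y$ meets at most $z/s$ edges of $\Gamma$, then their total energy obeys

$$
|\mathcal H_\Gamma|=O\big(N(\sqrt z+z/\lambda)\big)=o(N\mathcal E). \tag{10}
$$

This holds simultaneously for all conformations and all such $\Gamma$, outside an event of probability $e^{-N}$. To prove it, condition on the odd letters and take $t=s\min(z^{-1/2},\lambda/(3Kz))$. By (i), each even site contributes a factor at most $e^{K^2s/2}+1$ to the mean of $e^{\pm t\mathcal H_\Gamma}$. There are $e^{O(Ns)}$ choices of conformation and $\Gamma$. A union bound gives $|\mathcal H_\Gamma|=O(Ns/t)$, which is eq. (10).

Only $O(Nz/\lambda)$ edges inside sheets touch $R$. So eq. (10) also shows that *the total energy inside sheets is $o(N\mathcal E)$ for every conformation.*

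Let $C$ be the set of even sites outside $R$ with more than $z/s$ neighbors in $G$. Then $|C|\le s|G|$. Let $G'$ be the set of sites of $G$ whose energy with $C$ exceeds $z/s$ in modulus.

The edges from $G\setminus G'$ to $C$ contribute at most $|G|z/s=o(N\mathcal E)$. Those from $G\setminus G'$ to even sites outside $R\cup C$ are covered by eq. (10). Every other edge missing from $\mathcal H_0$ touches $R\cup G'$. Hence

$$
-\mathcal H\le-\mathcal H_0+Mz\,|R\cup G'|+o(N\mathcal E). \tag{11}
$$

So far we have used only first moments over conformations, so everything applies equally to REM. We now use the fact that all conformations share one sequence.

Mark the sites of $R$, $G'$ and $C$. For each site of $R$, also mark one earlier site at distance two with the same letter. At most $2|R|+(1+s)|G|\le3Ns^2/\lambda$ sites are marked. Record which monomers occupy them, their positions, and their membership in $R$, $G'$ or $C$. By eq. (7), there are at most $5^Ne^{N(s_*+o(s))}$ possible records.

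Fix a record and expose its letters in the order used above. Each site of $R$ must repeat one of at most $z^2$ exposed letters. Each site of $G'$ must have an exceptional energy, in the sense of (ii), with its neighbors in $C$, whose letters are exposed and distinct. The sequence therefore fits the record with probability at most $(2z^2e^{-\lambda})^{|R\cup G'|}$. A union bound over *records* gives, outside an event of probability $e^{-N}$,

$$
|R\cup G'|\le N(s_*+\epsilon s)/\lambda\quad\text{for every conformation}. \tag{12}
$$

Assign to each conformation the largest multiples $v,w$ of $\epsilon s$ for which it meets the conditions in eq. (9). By eqs. (11) and (12),

$$
-\mathcal H/N\le\sqrt{z(v+\epsilon s)}+Mz\,[\min(w,s_*)+\epsilon s]/\lambda+o(\mathcal E).
$$

Each class has at most $e^{N(s-v-w+\epsilon s)}$ members. Summing over the finitely many classes gives

$$\phi\le F(\beta;s_*)+O(\sqrt\epsilon)(s+\beta\mathcal E).$$

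Omitting eq. (12) gives the corresponding bound on $\phi_{\rm REM}$, with $F(\beta;s)$.

### C. Sequences

For the lower bound we draw a conformation from $\mu$ and design a sequence for it, in the spirit of Ref. [13]. The design will leave the sequence *exactly* uniformly distributed, so it gives information about random sequences. The argument adapts the soft covering method of information theory [14].

If $\ell\le z^{3/4}$, choose

$$v\ge0,\qquad \epsilon s\le w\le s_*-5\epsilon s,\qquad v+w\le(1-5\epsilon)s,$$

and let $k=\lceil\ell/w\rceil$. Then $k\to\infty$, $k\le\lambda$ and $q\le e^{wk}$. If $\ell>z^{3/4}$, take $v\le(1-5\epsilon)s$, $w=0$ and $k=1$, and use no hubs below. These restrictions change the maximum in eq. (2) only by the permitted error.

**Target letters.** For a letter $c$ and a set $A\not\ni c$ of at most $d$ letters, let

$$
U(c,A)=\{b:\ B(c,b)=-M,\ h_A(b)\le\theta_A\}.
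$$

Here $\theta_A=-\sqrt{2v|A|}$ if $|A|\ge d/2$, and $\theta_A=\sqrt z$ otherwise.

By Cramér's theorem [15], a sum of $n$ bounded, centered, independent and identically distributed variables has asymptotically Gaussian tail probabilities up to $o(n^{1/6})$ standard deviations. For $|A|<d/2$ we use Chebyshev's inequality instead. With (i), these give

$$|U(c,A)|/q\ge e^{-v-\epsilon s}.$$

If $\{c\}\cup A$ and $\{c'\}\cup A'$ are disjoint, (i) also shows that membership in the two target sets is independent up to a factor $1+\eta$, where $\eta=O(z^2q^{-1/3})$.

**The design.** Give each column an independent uniform letter as its label, and write $c(x)$ for the label at site $x$. In each sheet, skip an independent number of monomers, uniform in $\{1,\dots,k\}$, and cut the rest into blocks of length $k$. The last monomer of each block is a hub. Skipped and leftover monomers receive independent uniform letters.

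Blocks receive their letters in chain order. Let $A_x$ be the set of letters on the non-hub neighbors of $x$ in earlier sheets, with $c(x)$ removed. Let $\rho(\gamma)$ be the $\mu$-probability of the block's path $\gamma=(\gamma_1,\dots,\gamma_k)$, given the earlier path.

All densities below are relative to uniform letters, and Av denotes the uniform average. Define a product density $\Pi_\gamma$ for the letters of the block by three rules:

- A good hub at $x$ gets the letter $c(x)$.
- Any other good monomer at $x$ gets a uniform letter from $U(c(x),A_x)$.
- A monomer that is not good gets a uniform letter.

Put $D=\sum_\gamma\rho(\gamma)\Pi_\gamma$. Given $\gamma$, we draw the letters from the density

$$
\Lambda_\gamma=\frac{(1-\epsilon)\Pi_\gamma}{\max(1,D)}+r_\gamma\,\frac{1-(1-\epsilon)\min(1,D)}{\bar r}. \tag{13}
$$

Here $r_\gamma$ is one minus the mass of the first term, and

$$\bar r=\sum_\gamma\rho(\gamma)r_\gamma=1-(1-\epsilon)\,\mathrm{Av}\min(1,D)\ge\epsilon .$$

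By construction, $\sum_\gamma\rho(\gamma)\Lambda_\gamma=1$. Earlier letters depend on the conformation only through the earlier path. Hence the whole sequence is uniform, and independent of the labels and skips.

Given the sequence, labels and skips, the probability of a conformation is $\mu(\alpha)\prod\Lambda_\gamma$. Since $\Lambda_\gamma\le(2/\epsilon)e^{k(v+w+\epsilon s)}$, this is at most $e^{-N(s-v-w-2\epsilon s)}$. The Gibbs variational principle now gives

$$
\phi\ge s-v-w-2\epsilon s-\beta\,\mathbb E\mathcal H/N, \tag{14}
$$

where $\mathbb E$ averages over the entire construction.

**The design usually succeeds.** We claim that, for each block,

$$
\mathbb E\,\mathrm{Av}\,D^2\le1+o(1). \tag{15}
$$

Condition on the skips and the earlier path, and fix two paths $\gamma,\gamma'$. Then $\mathrm{Av}\,\Pi_\gamma\Pi_{\gamma'}$ is a product over the $k$ times in the block.

Let $T$ contain the non-hub times $i$ that are good for $\gamma'$ and have $\gamma'_i=\gamma_i$. Include the hub time if it is good for $\gamma'$ and $\gamma'_k$ lies anywhere on $\gamma$. A non-hub time in $T$ contributes a factor at most $e^{v+\epsilon s}$, and the hub time at most $q$. A time that fails to be good for one of the paths contributes 1.

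Consider the remaining times. The *data* of a site are its label and the letters of its non-hub neighbors in earlier sheets. They form at most $z$ variables, and different sites of a sheet involve different variables. A remaining non-hub time contributes at most $1+\eta$, unless the data of $\gamma_i$ and $\gamma'_i$ share a value. In that case, which we call a collision, it contributes at most $z$. A remaining hub time contributes $q\,\mathbf 1\{c(\gamma_k)=c(\gamma'_k)\}$, and the variable $c(\gamma'_k)$ then appears in no other factor.

The labels are independent and uniform. Given the labels and the conformation, eq. (13) bounds the joint density of any $j\ge1$ non-hub letters of a block by $e^{j(v+\epsilon s)}+1/\epsilon\le z^j$. By successive conditioning, any $j$ data variables have joint density at most $z^j$.

Each path visits a site at most once. So among any $n$ remaining non-hub times, at least $n/3$ involve disjoint pairs of sites. For each such pair, there are at most $z^2$ choices of colliding variables, and each choice costs a factor $z^2/q$. Collisions at all $n$ times therefore have probability at most $(z^4/q)^{n/3}$. The hub condition, if present, costs a further $1/q$. The product of the remaining factors thus has mean at most

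$$(1+\eta)^k(1+z^{7/3}q^{-1/3})^k=1+o(1).$$

It remains to sum over $\gamma'$. By eq. (8), the probability that $T$ contains given times with successive gaps $g_1,g_2,\dots$ is at most $\prod_jf_{g_j}$. There is an extra factor $k$ if the hub time is included. In that case the gaps sum to $k$, and $kq\le e^{(w+1)k}$. Nonempty sets $T$ therefore contribute at most $\sum_{n\ge1}\xi^n$, where

$$
\xi=\sum_{g=1}^kf_g\,e^{v+\epsilon s+(w+1)g}.
$$

The condition $v+w\le(1-5\epsilon)s$ bounds the first term by $e^{1-\epsilon s}$. The condition $w\le s_*-5\epsilon s$ bounds the ratio of successive terms by the same number. So $\xi\to0$, which proves eq. (15).

Since $\mathrm{Av}\,D=1$, eq. (15) gives $\mathbb E\bar r\le\epsilon+o(1)$. Call a monomer *successful* if it is good and lies in a block drawn from the first term of eq. (13). The expected number of unsuccessful monomers is at most $(\epsilon+o(1))N$. Given the conformation, each monomer is a hub with probability at most $1/k$. The expected number of unsuccessful hubs is therefore at most $(\epsilon+o(1))N/k$.

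**The energy.** Because the sequence is uniform, Sec. III B shows that edges inside sheets contribute $o(N\mathcal E)$. Two kinds of edges between sheets remain.

Charge each edge between two non-hubs to its later endpoint $x$. The total charged to $x$ is $h_{A_x}(b)$, where $b$ is the letter at $x$, unless two data of $x$ coincide. That has negligible probability, at most $z^4/q$.

If $x$ is successful, the charge is at most $\theta_{A_x}$. Moreover $|A_x|=(1-o(1))d$ for all but $o(N)$ sites on average. On the event that $x$ is unsuccessful, $b$ has a sub-probability density at most $1+1/\epsilon$, given $A_x$. By (i), this event contributes $O(\sqrt z/\epsilon)$ per site. These edges thus contribute at most

$$-(1-\epsilon)N\sqrt{zv}+o(N\mathcal E).$$

On average, $(1-o(1))zN/k$ edges between sheets touch hubs, and at most $zN/k^2$ of them join two hubs. An edge joining a successful hub to a successful non-hub has energy $-M$, because both ends have the same label. Unsuccessful hubs spoil at most $(\epsilon+o(1))zN/k$ edges on average.

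The skips are independent, so the number of hub neighbors of a site in other sheets has mean square at most $2(z/k)^2$. By the Cauchy–Schwarz inequality, unsuccessful non-hubs spoil $O(\sqrt\epsilon)zN/k$ edges on average. Since $1/k=(1-o(1))w/\ell$, we obtain

$$
\mathbb E\mathcal H/N\le-\sqrt{zv}-Mzw/\ell+O(\sqrt\epsilon)\,\mathcal E .
$$

Together with eq. (14), this completes the proof of eq. (3) for $\phi$.

**The REM lower bound.** Take $v+w\le(1-5\epsilon)s$, with no cap on $w$ (but $w=0$ if $\ell>z^{3/4}$). In a fixed conformation, let the hubs be the $\lfloor Nw/\ell\rfloor$ even sites of largest degree. Expose the sites in lexicographic order, and let $A_x$ now be the letters of all earlier non-hub neighbors of $x$.

Require every hub to carry the letter 1. Require every other letter to lie in $U(1,A_x)$, and to differ from 1 and from all earlier letters at distance two. These requirements hold with probability at least $e^{-N(v+w+2\epsilon s)}$. They force

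$$\mathcal H/N\le-\sqrt{zv}-Mzw/\ell+o(\mathcal E).$$

In REM, the number of conformations meeting them is binomial, with mean at least $e^{N(s-v-w-3\epsilon s)}$. By Chebyshev's inequality, it exceeds half its mean outside an event of probability $e^{-N}$. This completes the proof of eq. (3).

**The Gaussian IIM.** Each energy is Gaussian with variance at most $dN$, so first moments give the upper bound $F(\beta;0)$. The energy inside sheets has variance at most $mN$, and a union bound makes it $o(N\sqrt{zs})$ for all conformations. For the lower bound, use the design with $k=1$ and no labels or hubs. The letter of a monomer is now its list of couplings to earlier monomers. Different sites of a sheet involve disjoint couplings, so their target sets are exactly independent and no collisions occur.

**Fixed alphabets.** In every conformation, the frequencies of letter pairs on oriented edges have marginals $p+o(1)$. This gives the upper bound on $\phi$ in eq. (6).

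For the lower bound, draw an independent pair of labels from an optimal $\pi$ for each column, one for its even sites and one for its odd sites. If the next site within a sheet has conditional law $\rho$, the law of its label differs from $p$ by at most $(q\sum_x\rho(x)^2)^{1/2}$ in expected total variation. This is $o(1)$ on average, because $\sum_x\rho(x)^2\le z^{-(1-\epsilon)}+\Pr(\text{bad})$.

Draw each letter by a maximal coupling of that label law with $p$. The letters are then independent with law $p$, and on average all but $o(N)$ equal their labels. The mean energy is $NdB_p+o(Nz)$, and conditioning on the sequence costs entropy at most $N\ln q$. The variational principle gives the claim. Finally, a checkerboard of the best letter pair has probability $e^{-O(N)}$, which gives $\phi_{\rm REM}$ in eq. (6).

## IV. Conclusions

When does REM describe heteropolymer freezing? For generic interactions, large alphabets and high coordination number, eq. (4) gives the exact condition, and eq. (3) gives the free energy that replaces REM when it fails. The threshold $\ln q=M\sqrt{2z\ln z}$ requires far more letters than the roughly $z$ choices available to each monomer.

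Can the question be decided from pair correlations? By eq. (5), it cannot. Models on the two sides of the threshold have the same conformations, the same overlap distribution and asymptotically the same correlator. REM fails below the threshold because it treats all routes between two hubs as independent chances to match a letter, although many of them end on the same site.

These results hold to leading order as $d\to\infty$, and freezing here means an entropy of $o(\ln z)$ per monomer. They give no numerical threshold for $d=3$, and they do not exclude the smaller corrections found in Ref. [9]. Alphabets that grow at most polynomially in $z$, other than fixed ones, are not covered.
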